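\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{convention}{Convention}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\gf}{\g_{\mathrm{fin}}}
\newcommand{\Cat}{\mathscr C}
\newcommand{\D}{\mathscr D}
\newcommand{\DD}{\mathbb D}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Pa}{\mathscr P}
\newcommand{\Ua}{\mathscr U}
\newcommand{\Ta}{\mathscr T}
\newcommand{\Refl}{\mathscr S}
\newcommand{\de}{\mathfrak d}
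\newcommand{\hc}{\mathbin{\nabla}}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bt}{\mathbf t}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\sS}{\mathsf S}
\newcommand{\sP}{\mathsf P}
\newcommand{\sU}{\mathsf U}
\newcommand{\bnum}{\begin{enumerate}[{\rm(i)}]}
\newcommand{\ee}{\end{enumerate}}

\title[Parabolic PBW theory and a Galois correspondence]
{Parabolic PBW theory and a Galois correspondence for quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Cat_\g^0$ be the Hernandez--Leclerc category of a quantum affine algebra of arbitrary type. A subfamily $\{L_j\}_{j\in J}$ of a complete duality datum generates a rigid monoidal subcategory $\Pa$. We construct a PBW theory for $\Cat_\g^0$ relative to $\Pa$. Its cuspidal modules are ordered as $\Z_{\le0}\sqcup\Z\sqcup\Z_{>0}$. Those in the middle generate a monoidal subcategory $\Ua$ with $K(\Cat_\g^0)\simeq K(\Pa)\otimes K(\Ua)$. We show that a semisimple group $G_J$ of type $J$ acts on $\CC\otimes K(\Ua)$, and that the invariants are spanned by the simple modules commuting with $\Pa$. The commutant $\Pa'$ is therefore a rigid monoidal category which categorifies a classical ring of invariants. It need not contain any root module. We prove that $\Pa''=\Pa$. Finally, for a proper subfamily, we prove that the rigid monoidal Serre subcategories containing $\Pa$ and $\Pa'$ correspond bijectively to the closed normal subgroups of $G_J$.
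\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The finite-dimensional integrable modules over a quantum affine algebra $U_q'(\g)$ form a rigid monoidal category which is neither semisimple nor braided. Questions about its simple objects reduce to the subcategory $\Cat_\g^0$ of Hernandez and Leclerc \cite{HL10}. This subcategory is governed by a simple Lie algebra $\gf$ of type $ADE$. Its blocks are indexed by the root lattice of $\gf$ \cite{KKOP22}, and its Grothendieck ring is built from copies of the coordinate ring of a maximal unipotent group of $\gf$ (see \cite{HL15} for the untwisted $ADE$ case).

Kashiwara, Kim, Oh and Park \cite{PBW} established this picture at the level of modules. They introduced \emph{strong duality data}, which are families of \emph{root modules} behaving like simple roots. For a strong duality datum which is \emph{complete}, they constructed cuspidal modules $\sS_k$ $(k\in\Z)$. They proved that each simple module is the head of a unique ordered tensor product of the $\sS_k$. This PBW theory underlies the monoidal categorification theorems of \cite{KKOP24}. It has since been extended from reduced words to arbitrary positive braids \cite{OP,KKOP25}. In all these versions the cuspidal modules are indexed by an interval of $\Z$.

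A strong duality datum which is not complete still generates a \emph{tensor subcategory}, by which we mean a Serre subcategory closed under tensor products and duals. Two questions arise. How is $\Cat_\g^0$ built over such a subcategory? Do all tensor subcategories come from duality data, up to a condition on blocks? The analogue of the second question for a semisimple group has a classical answer: tensor subcategories of its representation category correspond to closed normal subgroups.

\medskip

Let $\{L_i\}_{i\in I}$ be a complete duality datum, let $J\subsetneq I$, and let $\Pa$ be the tensor subcategory generated by $\{L_j\}_{j\in J}$. Let $G$ be the adjoint group of $\gf$. The set $J$ determines two opposite parabolic subgroups of $G$. Let $N^\pm$ be their unipotent radicals and $G_J$ the derived group of their common Levi subgroup. We write $\K(-)$ for the complexified Grothendieck ring. We prove the following for every affine type.

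\bnum
\item \emph{Parabolic PBW theory} (Theorem \ref{thm:pbw}). There are cuspidal modules $\sP_m$, $\sU_m$ $(m\in\Z)$, ordered as
$$
\ldots,\sP_2,\sP_1,\qquad\ldots,\sU_1,\sU_0,\sU_{-1},\ldots,\qquad\sP_0,\sP_{-1},\ldots,
$$
whose ordered tensor products parameterize the simple modules unitriangularly. The $\sP_m$ generate $\Pa$, the $\sU_m$ generate a monoidal subcategory $\Ua$, and $\K(\Cat_\g^0)\simeq\K(\Pa)\otimes\K(\Ua)$. The theory of \cite{PBW} is the case $J=\emptyset$.

\item \emph{A hidden group action} (Theorems \ref{thm:action} and \ref{thm:double}). The ring $\K(\Ua)$ is the coordinate ring of $(N^+\times N^-)^{\Z}$, on which $G_J$ acts by conjugation. The basis of simple modules is compatible with this action. The commutant $\Pa'$ of $\Pa$ satisfies
$$
\K(\Pa')\simeq\CC\bigl[(N^+\times N^-)^{\Z}\bigr]^{G_J},\qquad\Pa''=\Pa .
$$

\item \emph{A Galois correspondence} (Theorem \ref{thm:galois}). The tensor subcategories containing both $\Pa$ and $\Pa'$ correspond bijectively to the closed normal subgroups of $G_J$. The subcategory attached to $H$ has Grothendieck ring $\K(\Pa)\otimes\K(\Ua)^H$.
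\ee

Thus (i) answers the first question for subfamilies of complete duality data, and (ii) answers the second in the negative. Already in type $A_2^{(1)}$ there is a tensor subcategory whose Grothendieck ring is the ring of $SL_2$-invariants of infinitely many vectors. None of its simple modules has a root module as a tensor factor (Corollary \ref{cor:noroot}). Other choices of $J$ give the vector invariants of $SL_n$ and $SO_{2n}$, matrix semi-invariants, and invariants of $E_6$ and $E_7$.

We do not obtain a classification of all tensor subcategories. Statement (iii) describes those lying above $\Pa$ and $\Pa'$, and Remark \ref{rem:open} states what is left open.

Several ingredients are known. The braid group action on duality data was announced in \cite{KKOP21}, and the PBW theory for a finite word is contained in \cite{KKOP25}. We include short proofs of both, so that the paper depends only on \cite{PBW} and the results recalled there. The matrices $B_i(z)$ used below are those of the theory of braid varieties \cite{CGGLSS}. The link between such varieties and quantum affine algebras is studied in \cite{Qin,Bi}. Our ordering of cuspidal modules resembles the transfinite convex orders on affine root systems \cite{Ito}. Francone and Leclerc \cite{FL} realized $\K(\Cat_\g^0)$ itself, in simply-laced type, as the invariants of a group acting on a larger ring. Here the group acts on a subring of $\K(\Cat_\g^0)$.

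\medskip

We now describe the method. Let $\Delta$ and $\Delta_J$ be the half twists of $I$ and $J$ in the braid group of $\gf$. The braid $\theta=\Delta^2\Delta_J^{-2}$ is positive. It commutes with the generators $\sigma_j$ $(j\in J)$ and does not move the modules $L_j$ $(j\in J)$. We factor $\Delta^{4n}$ as $\Delta_J^{2n}\theta^{2n}\Delta_J^{2n}$. The cuspidal modules of the three factors stabilize as $n$ grows, and this gives (i).

The classes of the modules $\sU_m$ are the coordinates of a point of $(N^+\times N^-)^\Z$ with values in $\K(\Cat_\g^0)$. Reflecting the duality datum at $j\in J$ conjugates this point by the matrix $B_j([L_j])$. Hence the partial derivatives with respect to the classes of $L_j$ and of its left dual are the Chevalley generators of $G_J$. This gives the description of $\K(\Pa')$.

A tensor subcategory containing $\Pa$ is stable under these derivatives, so it determines a $G_J$-stable subalgebra of $\K(\Ua)$. If it also contains $\Pa'$, then rigidity forces this subalgebra to be a sum of full isotypic components. This gives (iii).

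\medskip

Section \ref{sec:prelim} collects the results that we quote. Section \ref{sec:words} treats cuspidal modules along positive braids. Section \ref{sec:pbw} develops the parabolic PBW theory, and Section \ref{sec:action} constructs the action of $G_J$. Section \ref{sec:galois} proves the double commutant theorem and the Galois correspondence.

\section{Preliminaries}\label{sec:prelim}

\begin{convention}
Subcategories are full and closed under subquotients and extensions. A subcategory $\mathscr A$ is therefore determined by the set $\Irr\mathscr A$ of its simple modules. It is \emph{monoidal} if it contains $\one$ and is closed under tensor products. It is a \emph{tensor subcategory} if it is also closed under left and right duals.
\end{convention}

\subsection{Hernandez--Leclerc categories}

Let $q$ be an indeterminate, let $U_q'(\g)$ be a quantum affine algebra of arbitrary type, and put $\Cat=\Cat_\g^0$ (see \cite[Section 2]{PBW}). We write $\D$ and $\D^{-1}$ for the right and left duals, so that
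\begin{equation}\label{eq:adj}
\operatorname{Hom}(X\otimes Y,M)\simeq\operatorname{Hom}(Y,\D X\otimes M)\simeq\operatorname{Hom}(X,M\otimes\D^{-1}Y).
\end{equation}
The functor $\D^2$ multiplies spectral parameters by a nontrivial power of $q$. Hence $\one$ is the only simple module fixed by $\D^2$.

The ring $\K=\CC\otimes K(\Cat)$ is commutative, and $\D$ induces an automorphism of it. For a subcategory $\mathscr A$, let $\K(\mathscr A)\subset\K$ be the span of $\Irr\mathscr A$. Note that $\K(\mathscr A)\cap\K(\mathscr B)=\K(\mathscr A\cap\mathscr B)$. The next lemma is immediate from \eqref{eq:adj}.

\begin{lemma}\label{lem:cancel}
Let $X$, $Y$ be simple and let $M$ be a simple quotient of $X\otimes Y$. A tensor subcategory containing two of $X$, $Y$, $M$ contains the third.
\end{lemma}

\subsection{Invariants related to R-matrices}

For simple modules $M$ and $N$, let $\de(M,N)$ be the sum of the orders of the poles at $z=1$ of the normalized R-matrices of $(M,N)$ and $(N,M)$. A simple module is \emph{real} if its tensor square is simple. We write $M\hc N$ for the head of $M\otimes N$, and $M^a$ for $M^{\otimes a}$.

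\begin{prop}[{\cite{KKKO15,KKOP20}, see \cite[Section 2]{PBW}}]\label{prop:d}
Let $L$, $M$, $N$ be simple.
\bnum
\item We have $\de(M,N)=\de(N,M)=\de(\D M,\D N)$. If $\de(M,N)=0$, then $M\otimes N\simeq N\otimes M$.
\item If $S$ is a composition factor of $M\otimes N$, then $\de(L,S)\le\de(L,M)+\de(L,N)$.
\item Suppose that $M$ or $N$ is real. Then $M\hc N$ is simple and $\D(M\hc N)\simeq\D M\hc\D N$. The module $M\otimes N$ is simple if and only if $\de(M,N)=0$. If $\de(M,N)=1$, then $[M][N]=[M\hc N]+[N\hc M]$.
\item The pairing $\Lambda^\infty(M,N)=\sum_{k}(-1)^k\de(M,\D^kN)$ is symmetric. For $S$ as in {\rm(ii)}, we have $\Lambda^\infty(L,S)=\Lambda^\infty(L,M)+\Lambda^\infty(L,N)$.
\ee
\end{prop}

We refer to (ii) as \emph{subadditivity}.

\begin{lemma}\label{lem:center}
If $M$ is simple and $\de(M,\D M)=0$, then $M\simeq\one$.
\end{lemma}

\begin{proof}
The module $\D M\otimes M\simeq M\otimes\D M$ maps onto $\one$. Hence $M\simeq\D^2M$ by \eqref{eq:adj}.
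\end{proof}

A \emph{root module} is a real simple module $L$ such that $\de(L,\D^kL)$ is $1$ for $k=\pm1$ and $0$ otherwise. A pair $(M,N)$ of simple modules is \emph{strongly unmixed} if $\de(\D^kM,N)=0$ for all $k\ge1$.

\begin{prop}[{\cite[Lemmas 2.19, 3.6, 5.3, 6.11]{PBW}}]\label{prop:unmixed}\
\bnum
\item Let $S_1,\ldots,S_n$ be root modules with $(S_k,S_l)$ strongly unmixed for $k>l$. Then $S_n^{a_n}\otimes\cdots\otimes S_1^{a_1}$ has a simple head, which is isomorphic to the socle of $S_1^{a_1}\otimes\cdots\otimes S_n^{a_n}$.
\item Let $L$ be a root module, and let $(M,L)$ and $(M',L)$ be strongly unmixed. Then $\de(\D^{-1}L,M\hc L^a)=a$. If $M'\hc L^a$ is a composition factor of $M\otimes L^a$, then $M'\simeq M$.
\item Let $L$ be a root module, and let $(L,M)$ and $(L,M')$ be strongly unmixed. Then $\de(\D L,L^a\hc M)=a$. If $L^a\hc M'$ is a composition factor of $L^a\otimes M$, then $M'\simeq M$.
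\ee
\end{prop}

\subsection{Duality data and cuspidal modules}

Let $(c_{ij})_{i,j\in I}$ be the Cartan matrix of $\gf$. We denote the simple roots by $\alpha_i$, the root system by $\Phi$, the root lattice by $Q$ and the Weyl group by $W$. Let $w_0$ be the longest element, $\ell$ its length, and $\alpha_{i^*}=-w_0\alpha_i$. For any word $\bi=(i_1,\ldots,i_n)$ in $I$ we put $\beta_m=s_{i_1}\cdots s_{i_{m-1}}\alpha_{i_m}$.

A \emph{strong duality datum} for a finite $ADE$ Cartan matrix $(c_{ij})$ is a family of root modules $L_i$ such that, for $i\ne j$, the number $\de(L_i,\D^kL_j)$ is $-c_{ij}$ for $k=0$ and $0$ otherwise. It is \emph{complete} if every simple module of $\Cat$ is the head of a finite product $\cdots\otimes\D M_1\otimes M_0\otimes\D^{-1}M_{-1}\otimes\cdots$, where the $M_k$ are simple modules in the monoidal subcategory generated by the $L_i$. Complete duality data exist, and their Cartan matrix is that of $\gf$ \cite[Propositions 6.2, 6.5]{PBW}. We write $L_i(\DD)$, $i\in I$, for the members of such a datum $\DD$. The \emph{reflection} $\Refl_k\DD$ is given by
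$$
L_i(\Refl_k\DD)=
\begin{cases}
\D L_k(\DD)&\text{if }i=k,\\
L_k(\DD)\hc L_i(\DD)&\text{if }c_{ik}=-1,\\
L_i(\DD)&\text{if }c_{ik}=0.
\end{cases}
$$
Reflections commute with $\D$ by Proposition \ref{prop:d}(iii).

\begin{theorem}[{\cite[Section 5 and Theorems 6.3, 6.10, 6.12, 6.16]{PBW}}]\label{thm:KKOP}
To a complete duality datum $\DD=\{L_i\}$ and a reduced word $(i_1,\ldots,i_\ell)$ of $w_0$ are attached root modules $\sS_k$ $(k\in\Z)$ with the following properties.
\bnum
\item We have $\sS_{k+\ell}=\D\sS_k$, and $(\sS_k,\sS_l)$ is strongly unmixed for $k>l$. For $1\le k\le\ell$, the module $\sS_k$ is a quotient of a tensor product of modules $L_i$ with $i$ in the support of $\beta_k$. It equals $L_i$ if $\beta_k=\alpha_i$.
\item Let $A\subset\Z$ be an interval. The heads of the products $\cdots\otimes\sS_{k+1}^{a_{k+1}}\otimes\sS_k^{a_k}\otimes\cdots$, with $\ba\in\Z_{\ge0}^{\oplus A}$, list without repetition the simple modules of the monoidal subcategory generated by $\{\sS_k\}_{k\in A}$. Each head occurs once as a composition factor of its product. For $A=\Z$ this subcategory is $\Cat$.
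\item Each $\Refl_k$ is a bijection of the set of complete duality data. The modules attached to $\Refl_{i_1}\DD$ and $(i_2,\ldots,i_\ell,i_1^*)$ are $\sS_{k+1}$ $(k\in\Z)$.
\ee
\end{theorem}

Fix $\DD=\{L_i\}$, and define the \emph{weight} of a simple module $M$ by $(\alpha_i,\wt M)=-\Lambda^\infty(L_i,M)$. Then $\wt L_i=\alpha_i$ and $\wt\D M=-\wt M$. By Proposition \ref{prop:d}(iv) and completeness, $\wt$ makes $\K$ a $Q$-graded ring, and $(\wt M,\wt N)=-\Lambda^\infty(M,N)$. In particular the weight of a root module has square length $2$, so it is a root.

\subsection{The adjoint group}

Let $G$ be the complex adjoint group of $\gf$, with maximal torus $T$ and pinning $\varphi_i\colon SL_2\to G$. Put
$$
x_i(z)=\varphi_i\begin{pmatrix}1&z\\0&1\end{pmatrix},\quad
y_i(z)=\varphi_i\begin{pmatrix}1&0\\z&1\end{pmatrix},\quad
\dot s_i=\varphi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix},
$$
and $B_i(z)=x_i(z)\dot s_i$. Then $B_i(z)^{-1}=y_i(z)\dot s_i^{-1}$. The elements $B_i(a)$ and $B_j(b)$ commute if $c_{ij}=0$. If $c_{ij}=-1$, a computation in $SL_3$ gives
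\begin{equation}\label{eq:BBB}
B_i(a)B_j(b)B_i(c)=B_j(c)B_i(ac-b)B_j(a).
\end{equation}
For $v\in W$, let $\dot v$ be the product of the $\dot s_i$ along a reduced word. By \cite[Section 9.3]{Sp},
\begin{equation}\label{eq:pin}
\dot v\,B_j(z)\,\dot v^{-1}=B_i(z)\qquad\text{if }v\alpha_j=\alpha_i .
\end{equation}

\section{Cuspidal modules along positive braids}\label{sec:words}

Throughout this section $\DD$ is a complete duality datum. For a word $\bi=(i_1,\ldots,i_n)$ put $\DD\bi=\Refl_{i_n}\cdots\Refl_{i_1}\DD$. The \emph{cuspidal modules} of $(\DD,\bi)$ are
$$
S_m=L_{i_m}\bigl(\DD(i_1,\ldots,i_{m-1})\bigr)\qquad(1\le m\le n).
$$
The definition of reflections gives $\wt S_m=\beta_m$. If $\bi$ begins a reduced word of $w_0$, then $S_m=\sS_m$ by Theorem \ref{thm:KKOP}(iii).

\subsection{The braid group action}

Let $\sigma_i$ $(i\in I)$ be the generators of the braid group of $\gf$. Let $\sigma_v$ be the positive lift of $v\in W$, and put $\Delta=\sigma_{w_0}$.

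\begin{lemma}\label{lem:braid}
The rule $\DD\sigma_i=\Refl_i\DD$ defines a right action of the braid group on complete duality data. Moreover:
\bnum
\item $L_i(\DD\Delta)=\D L_{i^*}(\DD)$;
\item if $v\alpha_j=\alpha_i$, then $L_j(\DD\sigma_v)=L_i(\DD)$.
\ee
\end{lemma}

\begin{proof}
Let $\bi$ be a reduced word of $w_0$. Apply Theorem \ref{thm:KKOP}(iii) $\ell$ times. It shows that the $k$-th module attached to $\DD\bi$ and $\bi^*$ is $\D\sS_k$. The corresponding root is $-w_0\beta_k$. Choosing $k$ with $\beta_k=\alpha_{i^*}$, we get $L_i(\DD\bi)=\D L_{i^*}(\DD)$. Thus $\DD\bi$ does not depend on $\bi$.

Two reduced words of one element of $W$ can be completed to reduced words of $w_0$ by the same suffix. Since reflections are bijective, the braid relations follow, and so does (i).

For (ii), append $j$ to a reduced word of $v$. The result is reduced and its last root is $\alpha_i$, so Theorem \ref{thm:KKOP}(i) applies.
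\end{proof}

\subsection{PBW theory for a word}

Let $\Cat^+(\DD)$ be the monoidal subcategory generated by the modules $\D^kL_i(\DD)$ with $k\ge0$. Let $\Cat^-(\DD)$ be the one generated by those with $k<0$. The latter is stable under $\D^{-1}$.

\begin{lemma}\label{lem:step}
Let $i\in I$, $L=L_i(\DD)$ and $\DD'=\DD\sigma_i$.
\bnum
\item We have $\Cat^+(\DD')\subset\Cat^+(\DD)$, $\Cat^-(\DD)\subset\Cat^-(\DD')$ and $L\in\Cat^+(\DD)\cap\Cat^-(\DD')$. Every pair in $\Irr\Cat^+(\DD)\times\Irr\Cat^-(\DD)$ is strongly unmixed, and the only simple module in $\Cat^+(\DD)\cap\Cat^-(\DD)$ is $\one$.
\item The map $(M,a)\mapsto M\hc L^a$ is a bijection from $\Irr\Cat^+(\DD')\times\Z_{\ge0}$ to $\Irr\Cat^+(\DD)$. The difference $[M][L]^a-[M\hc L^a]$ is a sum of classes $[M'\hc L^b]$ with $M'\in\Irr\Cat^+(\DD')$ and $b<a$.
\item The map $(a,M)\mapsto L^a\hc M$ is a bijection from $\Z_{\ge0}\times\Irr\Cat^-(\DD)$ to $\Irr\Cat^-(\DD')$. The difference $[L]^a[M]-[L^a\hc M]$ is a sum of classes $[L^b\hc M']$ with $M'\in\Irr\Cat^-(\DD)$ and $b<a$.
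\ee
\end{lemma}

\begin{proof}
Choose a reduced word of $w_0$ beginning with $i$, so that $\sS_1=L$. By Theorem \ref{thm:KKOP}(i) and (iii), the categories $\Cat^+(\DD)$, $\Cat^+(\DD')$, $\Cat^-(\DD)$, $\Cat^-(\DD')$ are generated by the $\sS_k$ with $k\ge1$, $k\ge2$, $k\le0$, $k\le1$ respectively. Theorem \ref{thm:KKOP} and subadditivity now give (i) and the two bijections.

Theorem \ref{thm:KKOP}(ii) also shows that $M\hc L^a$ occurs once in $M\otimes L^a$. Let $M'\hc L^b$ be a different composition factor. Then
$$
b=\de(\D^{-1}L,M'\hc L^b)\le\de(\D^{-1}L,M)+a=a,
$$
and $b=a$ is excluded by Proposition \ref{prop:unmixed}(ii). This proves (ii). The proof of (iii) uses Proposition \ref{prop:unmixed}(iii) in the same way.
\end{proof}

For a word $\bi$ of length $n$ and $\ba\in\Z_{\ge0}^n$, put
$$
\Cat(\DD,\bi)=\Cat^+(\DD)\cap\Cat^-(\DD\bi),\qquad P(\ba)=S_n^{a_n}\otimes\cdots\otimes S_1^{a_1}.
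$$
We write $\ba'\prec\ba$ if $a'_m<a_m$ at the smallest index $m$ where they differ. This is a well-order on $\Z_{\ge0}^n$.

\begin{prop}[cf.\ \cite{KKOP25}]\label{prop:word}\
\bnum
\item The $S_m$ lie in $\Cat(\DD,\bi)$, and $(S_k,S_l)$ is strongly unmixed for $k>l$. In particular $P(\ba)$ has a simple head $V(\ba)$.
\item The map $\ba\mapsto V(\ba)$ is a bijection onto $\Irr\Cat(\DD,\bi)$.
\item The difference $[P(\ba)]-[V(\ba)]$ is a sum of classes $[V(\ba')]$ with $\ba'\prec\ba$. Hence $\K(\Cat(\DD,\bi))$ is the polynomial ring in $[S_1],\ldots,[S_n]$.
\item As a polynomial in $[S_1]$, the class $[V(\ba)]$ has degree $a_1=\de(\D^{-1}S_1,V(\ba))$. As a polynomial in $[S_n]$, it has degree $a_n=\de(\D S_n,V(\ba))$. In both cases the leading coefficient is the class of a simple module.
\ee
\end{prop}

\begin{proof}
Part (i) follows from Lemma \ref{lem:step}(i) and Proposition \ref{prop:unmixed}(i).

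We prove (ii) and (iii) by induction on $n$. The case $n=0$ is in Lemma \ref{lem:step}(i). Write a simple module $X$ of $\Cat^+(\DD)$ as $M\hc S_1^a$ with $M\in\Irr\Cat^+(\DD\sigma_{i_1})$. Then $X$ is a quotient of $M\otimes S_1^a$, and $M$ embeds in $X\otimes\D^{-1}(S_1^a)$ by \eqref{eq:adj}. The monoidal category $\Cat^-(\DD\bi)$ contains $S_1$ and $\D^{-1}S_1$. So it contains $X$ if and only if it contains $M$. Now apply Lemma \ref{lem:step}(ii) and the induction hypothesis for $(\DD\sigma_{i_1},(i_2,\ldots,i_n))$.

For (iv), we have $V(\ba)=M\hc S_1^{a_1}$ with $M=V(0,a_2,\ldots,a_n)$, and $[M]$ does not involve $[S_1]$. Lemma \ref{lem:step}(ii) and induction on $a_1$ show that $[V(\ba)]-[M][S_1]^{a_1}$ has degree less than $a_1$ in $[S_1]$. The formula for $a_1$ is Proposition \ref{prop:unmixed}(ii). For $S_n$, use Lemma \ref{lem:step}(iii) and Proposition \ref{prop:unmixed}(iii).
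\end{proof}

The next lemma is the form in which we shall use rigidity.

\begin{lemma}\label{lem:split}
Let $\bi=\bi'\bi''$ be a concatenation of words. Let $\mathscr A$ and $\mathscr B$ be the categories $\Cat(\DD,\bi')$ and $\Cat(\DD\bi',\bi'')$, in either order. Let $\Ta$ be a tensor subcategory. Suppose that $f_1,\ldots,f_r\in\K(\mathscr A)$, that $g_1,\ldots,g_r\in\K(\mathscr B\cap\Ta)$ are linearly independent, and that $\sum_sf_sg_s\in\K(\Ta)$. Then every $f_s$ lies in $\K(\Ta)$.
\end{lemma}

\begin{proof}
We may delete from each $f_s$ its terms in $\Irr\Ta$. We must then show that all $f_s$ vanish. If they do not, then
$$
\sum_sf_sg_s=\sum c_{X,Y}[X][Y]\qquad\bigl(X\in\Irr\mathscr A\setminus\Irr\Ta,\ Y\in\Irr(\mathscr B\cap\Ta)\bigr)
$$
with some $c_{X,Y}\ne0$.

By Proposition \ref{prop:word}(ii), the pairs in $\Irr\mathscr A\times\Irr\mathscr B$ correspond to the exponents $\ba$ for $\bi$. One of $X\otimes Y$, $Y\otimes X$ is a quotient of $P(\ba)$, and so has head $V(\ba)$. Hence $[X][Y]-[V(\ba)]$ involves only exponents smaller than $\ba$.

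Take the pair with $c_{X,Y}\neq0$ whose exponent $\ba$ is largest. Then $[V(\ba)]$ occurs in $\sum_sf_sg_s$, so $V(\ba)\in\Ta$. Since $Y\in\Ta$, Lemma \ref{lem:cancel} gives $X\in\Ta$. This is a contradiction.
\end{proof}

\subsection{Matrices attached to positive braids}

For a word $\bi$ with cuspidal modules $S_m$, put
$$
g(\DD,\bi)=B_{i_1}([S_1])\cdots B_{i_n}([S_n])\in G(\K).
$$

\begin{prop}\label{prop:cocycle}
The element $g(\DD,\bi)$ depends only on $\DD$ and on the positive braid represented by $\bi$. For positive braids $b$ and $b'$, we have $g(\DD,bb')=g(\DD,b)\,g(\DD b,b')$.
\end{prop}

\begin{proof}
The product formula holds for words by definition. By Lemma \ref{lem:braid}, it remains to compare the two sides of one braid relation. The case $c_{ij}=0$ is clear. Let $c_{ij}=-1$. The cuspidal modules of $(i,j,i)$ are $L_i$, $L_i\hc L_j$, $L_j$. Those of $(j,i,j)$ are $L_j$, $L_j\hc L_i$, $L_i$. Since $[L_j\hc L_i]=[L_i][L_j]-[L_i\hc L_j]$, the claim is \eqref{eq:BBB}.
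\end{proof}

\section{Parabolic PBW theory}\label{sec:pbw}

From now on we fix a complete duality datum $\DD=\{L_i\}_{i\in I}$ and a subset $J\subsetneq I$. Weights are taken with respect to $\DD$.

\begin{definition}\label{def:PU}
Let $\Pa=\Pa_J$ be the tensor subcategory generated by $\{L_j\}_{j\in J}$. Let $\Ua=\Ua_J$ be the subcategory whose simple modules $M$ are those with
$$
\de(\D^kL_j,M)=0\qquad\text{for all }j\in J\text{ and }k\ne0,-1 .
$$
\end{definition}

The subcategory $\Ua$ is monoidal by subadditivity.

\subsection{The relative twist}

Let $\Phi_J$ be the root system spanned by $J$ and $w_J$ its longest element. Put $\Delta_J=\sigma_{w_J}$ and $\alpha_{j^\dagger}=-w_J\alpha_j$ for $j\in J$. Define
$$
w=w_Jw_0,\qquad\theta=\sigma_w\sigma_{w^{-1}} .
$$
For $j\in J$ we have $w\alpha_{j'}=\alpha_j$, where $j'=(j^\dagger)^*$.

\begin{lemma}\label{lem:theta}
Let $j\in J$, and let $\mathbb E$ be any complete duality datum.
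\bnum
\item We have $\sigma_j\theta=\theta\sigma_j$ and $\Delta^2=\theta\Delta_J^2$ as positive braids.
\item We have $L_j(\mathbb E\theta)=L_j(\mathbb E)$ and $L_j(\mathbb E\Delta_J)=\D L_{j^\dagger}(\mathbb E)$.
\ee
\end{lemma}

\begin{proof}
(i) Lengths add on both sides of $s_jw=ws_{j'}$. Hence $\sigma_j\sigma_w=\sigma_w\sigma_{j'}$ and $\sigma_{j'}\sigma_{w^{-1}}=\sigma_{w^{-1}}\sigma_j$, which gives the first equality. Also $\Delta=\Delta_J\sigma_w=\sigma_{w^{-1}}\Delta_J$, so $\Delta^2=\Delta_J\theta\Delta_J=\theta\Delta_J^2$.

(ii) Lemma \ref{lem:braid} gives $L_j(\mathbb E\theta)=L_{j'}(\mathbb E\sigma_w)=L_j(\mathbb E)$. It also gives $L_j(\mathbb E\Delta_J)=L_{j'}(\mathbb E\Delta)=\D L_{j^\dagger}(\mathbb E)$.
\end{proof}

\subsection{Standard modules}

Fix a reduced word $\bj$ of $w_J$, of length $r$. Let $\sP_1,\ldots,\sP_r$ be the cuspidal modules of $(\DD,\bj)$, and extend them by $\sP_{m+r}=\D\sP_m$ $(m\in\Z)$. By Theorem \ref{thm:KKOP}(i), each of $\sP_1,\ldots,\sP_r$ is a quotient of a tensor product of modules $L_j$ $(j\in J)$, and every such $L_j$ is among them.

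Put $d=\ell-r$. Fix a word $\bt$ of length $2d$, obtained by concatenating reduced words of $w$ and $w^{-1}$. For $k\in\Z$, let
$$
\sU_{2dk+1},\ \ldots,\ \sU_{2dk+2d}
$$
be the cuspidal modules of $(\DD\theta^k,\bt)$. For $\ba,\bb\in\Z_{\ge0}^{\oplus\Z}$ we define the \emph{standard module}
$$
P(\ba,\bb)=\bigl(\cdots\otimes\sP_2^{a_2}\otimes\sP_1^{a_1}\bigr)\otimes\bigl(\cdots\otimes\sU_1^{b_1}\otimes\sU_0^{b_0}\otimes\cdots\bigr)\otimes\bigl(\sP_0^{a_0}\otimes\sP_{-1}^{a_{-1}}\otimes\cdots\bigr).
$$
We order the pairs $(\ba,\bb)$ by comparing exponents at the rightmost tensor factor where they differ.

\begin{theorem}\label{thm:pbw}\
\bnum
\item The module $P(\ba,\bb)$ has a simple head $V(\ba,\bb)$, which is also the socle of the product taken in the reverse order. Every simple module of $\Cat$ is isomorphic to exactly one $V(\ba,\bb)$.
\item The difference $[P(\ba,\bb)]-[V(\ba,\bb)]$ is a sum of classes $[V(\ba',\bb')]$ with $(\ba',\bb')$ smaller than $(\ba,\bb)$.
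\item The module $V(\ba,\bb)$ lies in $\Pa$ if and only if $\bb=0$. It lies in $\Ua$ if and only if $\ba=0$.
\item The rings $\K(\Pa)$ and $\K(\Ua)$ are the polynomial rings in the $[\sP_m]$ and in the $[\sU_m]$ respectively. Multiplication gives an isomorphism $\K(\Pa)\otimes\K(\Ua)\simeq\K$.
\ee
\end{theorem}

\begin{proof}
For $n\ge1$, start from $\DD\Delta^{-2n}$ and follow the word
$$
\bi_n=(\bj\,\bj^\dagger)^n\;\bt^{2n}\;(\bj\,\bj^\dagger)^n .
$$
By Lemma \ref{lem:theta}(i), its three parts end at $\DD\theta^{-n}$, $\DD\theta^n$ and $\DD\Delta^{2n}$.

The cuspidal modules along a word in $J$ depend only on the members of the starting datum indexed by $J$. Their construction commutes with $\D$ and with the relabelling $\dagger$. By Lemma \ref{lem:theta}(ii), the cuspidal modules of $(\DD\Delta^{-2n},\bi_n)$ are therefore
$$
\sP_{1-2nr},\ldots,\sP_0,\qquad\sU_{1-2nd},\ldots,\sU_{2nd},\qquad\sP_1,\ldots,\sP_{2nr}.
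$$
We have $\DD\Delta^{\pm2n}=\D^{\pm2n}\DD$ by Lemma \ref{lem:braid}(i). So the categories $\Cat(\DD\Delta^{-2n},\bi_n)$ increase with $n$, and they exhaust $\Cat$ by completeness. Propositions \ref{prop:word} and \ref{prop:unmixed}(i) now give (i) and (ii). They also show that $\K$ is the polynomial ring in all the $[\sP_m]$ and $[\sU_m]$.

Next apply Proposition \ref{prop:word} to $\bigl(\DD\Delta_J^{-2n},(\bj\,\bj^\dagger)^{2n}\bigr)$ and let $n$ grow. We find that the $V(\ba,0)$ are the simple modules of the monoidal subcategory generated by the $\sP_m$. This subcategory is $\Pa$. This proves the assertions on $\Pa$.

It remains to treat $\Ua$. For $k\ge1$, the module $\D^kL_j$ equals $\D\sP_m$ for some $m\ge1$. For $k\le-2$, it equals $\D^{-1}\sP_m$ for some $m\le0$. By Proposition \ref{prop:word}(i) every $\sU_l$ lies in $\Ua$, and hence so does $V(0,\bb)$.

Conversely, suppose that $a_m>0$ for some $m\ge1$, and take $m$ largest. Proposition \ref{prop:unmixed}(iii) gives $\de(\D\sP_m,V(\ba,\bb))=a_m>0$. By subadditivity, $\de(\D^kL_j,V(\ba,\bb))>0$ for some $j\in J$ and $k\ge1$. If $a_m>0$ for some $m\le0$, take $m$ smallest and use Proposition \ref{prop:unmixed}(ii). This gives the same inequality with $k\le-2$. In both cases $V(\ba,\bb)\notin\Ua$, which proves (iii).

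In particular
\begin{equation}\label{eq:Uunion}
\Ua=\bigcup_{n\ge1}\Cat(\DD\theta^{-n},\bt^{2n}),
\end{equation}
and (iv) follows from Proposition \ref{prop:word}(iii).
\end{proof}

\begin{example}\label{ex:A2}
Let $\g=A_2^{(1)}$. Put $V_k=V(\varpi_1)_{(-q)^k}$ and $V_k^*=V(\varpi_2)_{(-q)^k}$, so that $\D V_k=V^*_{k+3}$ and $\D V^*_k=V_{k+3}$. The modules $L_1=V_0$ and $L_2=V_2$ form a complete duality datum \cite[Examples 5.8, 6.7]{PBW}. Take $J=\{2\}$. Then $\sP_m=\D^{m-1}V_2$ and $\bt=(1,2,2,1)$, and
$$
\sU_1=V_0,\qquad\sU_2=V_1^*,\qquad\sU_3=V_4,\qquad\sU_4=V_4\hc V_2 .
$$
\end{example}

\section{The action of the group $G_J$}\label{sec:action}

Let $G_J\subset G$ be the subgroup generated by the $\varphi_j(SL_2)$, $j\in J$. Let $N^\pm$ be the unipotent subgroups with roots $\pm(\Phi^+\setminus\Phi_J)$. The groups $T$ and $G_J$ act by simultaneous conjugation on
$$
\Y=\prod_{k\in\Z}(N^+\times N^-).
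$$
We call the factors of $\Y$ its \emph{layers}. Let $\OO$ be the ring of polynomial functions on $\Y$. Each such function involves only finitely many layers.

The groups $N^+$ and $N^-$ generate a nontrivial normal subgroup of $G$, hence all of $G$. As $G$ has trivial center, $G_J$ acts faithfully on $\OO$.

\subsection{Coordinates}

Let $\bt=(t_1,\ldots,t_{2d})$. Its roots $\beta_1,\ldots,\beta_d$ are the roots of $N^+$, and $\beta_{d+1},\ldots,\beta_{2d}$ are those of $N^-$. Moving the elements $\dot s_i$ to the right, we obtain
$$
B_{t_1}(z_1)\cdots B_{t_{2d}}(z_{2d})=u^+u^-h,
$$
where
$$
u^+=x_{\beta_1}(z_1)\cdots x_{\beta_d}(z_d),\qquad u^-=x_{\beta_{d+1}}(z_{d+1})\cdots x_{\beta_{2d}}(z_{2d}).
$$
Here the $x_{\beta}$ are parameterizations of the root subgroups and $h=\dot s_{t_1}\cdots\dot s_{t_{2d}}\in T$. Thus $z_1,\ldots,z_{2d}$ are coordinates on $N^+\times N^-$. Applying \eqref{eq:pin} to $w^{-1}$ and to $w$ shows that $h$ commutes with $B_j(z)$ for $j\in J$.

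For a complete duality datum $\mathbb E$, write $g(\mathbb E\theta^k,\theta)=u_k^+u_k^-h$ with $u_k^\pm\in N^\pm(\K)$, and put
$$
p(\mathbb E)=(u_k^+,u_k^-)_{k\in\Z}\in\Y(\K).
$$
The coordinates of $p=p(\DD)$ are the classes $[\sU_m]$. By Theorem \ref{thm:pbw}(iv), the map
\begin{equation}\label{eq:iso}
\OO\longrightarrow\K(\Ua),\qquad f\longmapsto f(p),
\end{equation}
is an isomorphism. We use it to identify the two rings. The functions of the layers $a\le k<b$ then form the ring $\K(\Cat(\DD\theta^a,\bt^{b-a}))$.

The braid $\theta$ maps to $1$ in $W$, so $\wt\sU_{2dk+m}=\beta_m$. Hence the grading of $\OO$ by characters of $T$ is the grading by weight. That is,
\begin{equation}\label{eq:torus}
[M](t\cdot y)=(\wt M)(t)\,[M](y)\qquad(M\in\Irr\Ua,\ t\in T,\ y\in\Y).
\end{equation}

Let $\tau$ be the shift of layers, $(\tau y)_k=y_{k+1}$.

\begin{prop}\label{prop:gauge}\
\bnum
\item For $j\in J$ and any $\mathbb E$, we have $p(\mathbb E)=B_j([L_j(\mathbb E)])\cdot p(\mathbb E\sigma_j)$.
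\item There is $\gamma\in G_J(\K(\Pa))$ such that $\tau p=\gamma\cdot\D^2(p)$.
\ee
\end{prop}

\begin{proof}
(i) Put $B=B_j([L_j(\mathbb E)])$. By Lemma \ref{lem:theta}(ii), $g(\mathbb E\theta^k,\sigma_j)=B$ for all $k$. Apply Proposition \ref{prop:cocycle} to $\sigma_j\theta=\theta\sigma_j$. This gives
$$
B\,g(\mathbb E\sigma_j\theta^k,\theta)=g(\mathbb E\theta^k,\theta)\,B .
$$
The element $B$ commutes with $h$ and normalizes $N^\pm$. Since multiplication $N^+\times N^-\to G$ is injective, (i) follows.

(ii) Reflections commute with $\D$, so $\D^2(p)=p(\DD\Delta^2)=p(\DD\theta\Delta_J^2)$. Also $\tau p=p(\DD\theta)$. By (i) we may take $\gamma=g(\DD\theta,\Delta_J^2)$.
\end{proof}

\subsection{Chevalley generators}

For $j\in J$, define derivations of $\OO$ by
$$
(E_jf)(y)=\tfrac{d}{dz}f(x_j(z)\cdot y)\big|_{z=0},\qquad
(F_jf)(y)=\tfrac{d}{dz}f(y_j(z)\cdot y)\big|_{z=0}.
$$
They generate the action of the Lie algebra of $G_J$.

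\begin{lemma}\label{lem:partial}
Let $j\in J$, and let $f\in\OO$ involve only the layers $-n\le k<n$.
\bnum
\item The element $f$ lies in the polynomial ring $\K\bigl(\Cat(\DD\theta^{-n},j\,\bt^{2n})\bigr)$. The first variable of this ring is $z=[L_j]$, and $E_jf=\partial f/\partial z$.
\item The element $f$ lies in the polynomial ring $\K\bigl(\Cat(\DD\sigma_j^{-1}\theta^{-n},\bt^{2n}j)\bigr)$. The last variable of this ring is $z=[\D^{-1}L_j]$, and $F_jf=\partial f/\partial z$.
\ee
\end{lemma}

\begin{proof}
(i) The first variable is $[L_j]$ by Lemma \ref{lem:theta}(ii). The others are the coordinates of $p'=p(\DD\sigma_j)$ in the layers $-n\le k<n$. By Proposition \ref{prop:gauge}(i),
$$
f(p)=f\bigl(x_j(z)\dot s_j\cdot p'\bigr).
$$
The derivative of the right side in $z$ is $(E_jf)(x_j(z)\dot s_j\cdot p')=(E_jf)(p)$.

(ii) The last variable is $[L_j(\DD\sigma_j^{-1})]=[\D^{-1}L_j]$. The others are the coordinates of $p''=p(\DD\sigma_j^{-1})$ in the same layers. Proposition \ref{prop:gauge}(i) gives $p''=B_j(z)\cdot p$. Hence $f(p)=f(y_j(z)\dot s_j^{-1}\cdot p'')$, and we differentiate as before.
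\end{proof}

\subsection{The commutant}

\begin{definition}
The \emph{commutant} $\Ta'$ of a tensor subcategory $\Ta$ is the subcategory whose simple modules $M$ are those with $\de(X,M)=0$ for all $X\in\Irr\Ta$.
\end{definition}

It is a tensor subcategory by Proposition \ref{prop:d}(i) and (ii). By (ii) and (iii) of the same proposition, a simple module $M$ lies in $\Pa'$ if and only if $\D^kL_j\otimes M$ is simple for all $k\in\Z$ and $j\in J$. In particular $\Pa'\subset\Ua$.

\begin{theorem}\label{thm:action}
Let $G_J$ act on $\K(\Ua)$ through \eqref{eq:iso}.
\bnum
\item Let $M\in\Irr\Ua$ and $j\in J$. Put $a=\de(\D^{-1}L_j,M)$ and $b=\de(L_j,M)$. Then $E_j^{a+1}[M]=F_j^{b+1}[M]=0$, and $E_j^a[M]/a!$ and $F_j^b[M]/b!$ are classes of simple modules.
\item The kernel of $E_j$ is spanned by the $M\in\Irr\Ua$ with $\de(\D^{-1}L_j,M)=0$. The kernel of $F_j$ is spanned by those with $\de(L_j,M)=0$.
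\item We have $\K(\Pa')=\K(\Ua)^{G_J}\simeq\OO^{G_J}$.
\ee
\end{theorem}

\begin{proof}
Part (i) is Lemma \ref{lem:partial} combined with Proposition \ref{prop:word}(iv).

By Lemma \ref{lem:partial}(i), an element of $\K(\Ua)$ is killed by $E_j$ if and only if it lies in $\K(\Cat(\DD\sigma_j\theta^{-n},\bt^{2n}))$ for large $n$. So the kernel of $E_j$ is spanned by simple modules, and (i) identifies them. The same argument applies to $F_j$, using Lemma \ref{lem:partial}(ii). This proves (ii).

The group $G_J$ is connected, so its invariants form the common kernel of all $E_j$ and $F_j$. By (ii) and Definition \ref{def:PU}, this kernel is spanned by $\Irr\Pa'$.
\end{proof}

\begin{corollary}\label{cor:noroot}
The category $\Pa'$ has infinitely many simple modules. If no root of $\Phi$ is orthogonal to $\Phi_J$, then none of them has a root module as a tensor factor. In that case $\Pa'$ is not obtained from the tensor subcategory generated by a strong duality datum by restricting weights to a subgroup of $Q$.
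\end{corollary}

\begin{proof}
For each $k$, the Killing form of $\log u_k^+$ and $\log u_k^-$ is a nonconstant invariant function of the $k$-th layer. This gives the first assertion.

Suppose that $L\otimes M\in\Pa'$ is simple, with $L$ a root module. Then $\D^kL_j\otimes L\otimes M$ is simple, and hence so is $\D^kL_j\otimes L$. Thus $L\in\Pa'$, and the root $\wt L$ is orthogonal to $\Phi_J$. This gives the second assertion.

A nontrivial subcategory of the kind described in the last assertion contains $L\otimes\D^3L$ for some root module $L$, because this module has weight $0$. It is simple, so the second assertion applies.
\end{proof}

\begin{example}\label{ex:inv}
The exponential map identifies $N^+\times N^-$ equivariantly with $\mathfrak n\oplus\mathfrak n^*$, where $\mathfrak n$ is the Lie algebra of $N^+$. So $\K(\Pa')$ is the ring of invariants of countably many copies of $\mathfrak n\oplus\mathfrak n^*$. Here are some cases, with $G_J$ given up to isogeny.
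$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|}
\hline
\gf&J&G_J&\mathfrak n\\
\hline
A_n\ (n\ge2)&A_{n-1}&SL_n&\CC^n\\
A_{m+n-1}\ (m,n\ge2)&A_{m-1}\times A_{n-1}&SL_m\times SL_n&\CC^m\otimes\CC^n\\
D_{n+1}&D_n&SO_{2n}&\CC^{2n}\\
E_6&D_5&\mathrm{Spin}_{10}&\CC^{16}\\
E_7&E_6&E_6&\CC^{27}\\
E_8&E_7&E_7&\CC^{56}\oplus\CC\\
\hline
\end{array}
$$
In every row except the last, no root is orthogonal to $\Phi_J$.

In Example \ref{ex:A2}, the upper left entry of the matrix $B_1(z_1)B_2(z_2)B_2(z_3)B_1(z_4)\in SL_3$ is the invariant $z_1z_4-z_2z_3+1$. Its value at $p$ is
$$
[V_0][V_4\hc V_2]-[V_1^*][V_4]+1 .
$$
By the Jacobi--Trudi formula, this is the class of the ten-dimensional Kirillov--Reshetikhin module $V_4\hc(V_2\hc V_0)$. So this module commutes with all iterated duals of $V_2$.
\end{example}

\section{The Galois correspondence}\label{sec:galois}

\subsection{Tensor subcategories containing $\Pa$}

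For a tensor subcategory $\Ta\supset\Pa$, put
$$
\OO_\Ta=\K(\Ta\cap\Ua)\subset\OO .
$$

\begin{prop}\label{prop:stable}
Let $\Ta\supset\Pa$ be a tensor subcategory.
\bnum
\item We have $\K(\Ta)=\K(\Pa)\otimes\OO_\Ta$.
\item The subalgebra $\OO_\Ta$ is stable under $G_J$ and under $f\mapsto f\circ\tau$.
\item Let $H$ be the kernel of the action of $G_J$ on $\OO_\Ta$. For every $n$, each irreducible representation of $G_J/H$ is realized by functions in $\OO_\Ta$ involving only layers $k\ge n$.
\ee
\end{prop}

\begin{proof}
(i) The inclusion $\supset$ is clear. Let $V(\ba,\bb)\in\Ta$. This module is obtained from $V(0,\bb)$ by repeatedly tensoring with some $\sP_m$ and taking the head. So $V(0,\bb)\in\Ta$ by Lemma \ref{lem:cancel}.

By Theorem \ref{thm:pbw}(ii), the element $[V(0,\bb)]\prod_m[\sP_m]^{a_m}$ of $\K(\Pa)\otimes\OO_\Ta$ is the sum of $[V(\ba,\bb)]$ and of simple classes with smaller exponents. All these modules lie in $\Ta$. They also lie in any category $\Cat(\DD\Delta^{-2n},\bi_n)$ containing $V(\ba,\bb)$, where the order is a well-order. Induction gives $[V(\ba,\bb)]\in\K(\Pa)\otimes\OO_\Ta$.

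(ii) Let $f\in\OO_\Ta$ and $j\in J$. In the polynomial ring of Lemma \ref{lem:partial}(i), write $f=\sum_sc_sz^s$ with $z=[L_j]$ and with $c_s$ not involving $z$. The powers of $z$ are linearly independent and lie in $\K(\Ta)$. Lemma \ref{lem:split} gives $c_s\in\K(\Ta)$. Hence $E_jf=\sum_ssc_sz^{s-1}$ lies in $\K(\Ta)\cap\K(\Ua)=\OO_\Ta$. The same argument with Lemma \ref{lem:partial}(ii) applies to $F_j$. Thus $\OO_\Ta$ is stable under $G_J$.

We can therefore write $f(g\cdot y)=\sum_s\psi_s(g)f_s(y)$ with $\psi_s\in\CC[G_J]$ and $f_s\in\OO_\Ta$. By Proposition \ref{prop:gauge}(ii),
$$
f(\tau p)=\sum_s\psi_s(\gamma)\,\D^2\bigl(f_s(p)\bigr).
$$
The right side lies in $\K(\Ta)$, because $\Ta$ contains $\Pa$ and is stable under $\D$. So $f\circ\tau\in\OO_\Ta$.

(iii) Choose a finite-dimensional $G_J$-submodule $R\subset\OO_\Ta$ on which the kernel of the action is $H$. By (ii), we can shift $R$ to pairwise disjoint ranges of layers, all above $n$. The product of $m$ such shifts is a copy of $R^{\otimes m}$ in $\OO_\Ta$. The semisimple group $G_J/H$ is a closed subgroup of $SL(R)$, so each of its irreducible representations occurs in some $R^{\otimes m}$.
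\end{proof}

\subsection{The double commutant}

\begin{theorem}\label{thm:double}
We have $\Pa''=\Pa$. Moreover $X\otimes M$ is simple for all $X\in\Irr\Pa$ and $M\in\Irr\Pa'$.
\end{theorem}

\begin{proof}
The tensor subcategory $\Ta=\Pa''$ contains $\Pa$. Suppose that $\Ta\ne\Pa$. Then $\OO_\Ta\ne\CC$ by Proposition \ref{prop:stable}(i).

We claim that $\OO_\Ta$ contains a nonconstant invariant. This is clear if $G_J$ acts trivially on it. Otherwise take a nontrivial irreducible submodule $R\subset\OO_\Ta$. By Proposition \ref{prop:stable}(iii), $\OO_\Ta$ contains a copy of $R^*$ in layers above those of $R$. The canonical element of $R\otimes R^*\subset\OO_\Ta$ proves the claim.

By Theorem \ref{thm:action}(iii), there is then a simple module $M\not\simeq\one$ in $\Pa''\cap\Pa'$. As $\D M\in\Pa'$, we get $\de(M,\D M)=0$. This contradicts Lemma \ref{lem:center}.

For the second assertion, write $X=V(\ba,0)$ and $M=V(0,\bb)$. We have $M\otimes\sP_m\simeq\sP_m\otimes M$ for all $m$. Hence $X\otimes M$ is a quotient of $P(\ba,\bb)$, and it embeds in the product taken in the reverse order. By Theorem \ref{thm:pbw}, its head and its socle are both $V(\ba,\bb)$, and this module occurs only once in it. Therefore
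\begin{equation}\label{eq:XM}
X\otimes M\simeq V(\ba,\bb).\qedhere
\end{equation}
\end{proof}

Since $\K$ is commutative, the modules in \eqref{eq:XM} are the simple modules of the tensor subcategory generated by $\Pa$ and $\Pa'$. We denote this subcategory by $\Pa\Pa'$.

\subsection{Intermediate subcategories}

\begin{theorem}\label{thm:galois}
For each closed normal subgroup $H$ of $G_J$, there is a unique tensor subcategory $\Cat^H$ such that
$$
\K(\Cat^H)=\K(\Pa)\otimes\K(\Ua)^H .
$$
The map $H\mapsto\Cat^H$ is an inclusion-reversing bijection from the closed normal subgroups of $G_J$ to the tensor subcategories of $\Cat$ containing $\Pa\Pa'$.
\end{theorem}

\begin{proof}
\textbf{(Step 1): existence.} The identity component of $H$ is $G_{J_1}$, where $J_1$ is a union of connected components of $J$. Moreover $H=G_{J_1}Z$ for a subgroup $Z\subset T$ of the center of $G_J$. Let $\Ta$ be the tensor subcategory whose simple modules are the $M\in\Irr(\Pa_{J_1}\Pa_{J_1}')$ such that the character $\wt M$ is trivial on $Z$.

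The modules $L_j$ with $j\in J\setminus J_1$ lie in $\Pa'_{J_1}$, and the roots $\alpha_j$ $(j\in J)$ are trivial on $Z$. Hence $\Ta\supset\Pa$.

We have $\Ua\subset\Ua_{J_1}$. By \eqref{eq:XM} and Theorem \ref{thm:pbw}(iii), both applied to $J_1$, a simple module of $\Pa_{J_1}\Pa'_{J_1}$ which lies in $\Ua$ lies in $\Pa'_{J_1}$. So $\OO_\Ta$ is spanned by the $M\in\Irr\Ua$ such that $\wt M$ is trivial on $Z$ and
$$
\de(L_j,M)=\de(\D^{-1}L_j,M)=0\qquad\text{for all }j\in J_1 .
$$
By Theorem \ref{thm:action}(ii) and \eqref{eq:torus}, this span is $\OO^H$. By Proposition \ref{prop:stable}(i) we may take $\Cat^H=\Ta$. It contains $\Pa'$ by Theorem \ref{thm:action}(iii). Uniqueness is clear.

\smallskip\noindent
\textbf{(Step 2): injectivity.} Apply Proposition \ref{prop:stable}(iii) to $\Ta=\Cat$. Since $G_J$ acts faithfully on $\OO$, every irreducible representation of $G_J$ occurs in $\OO$. Hence every irreducible representation of $G_J/H$ occurs in $\OO^H$. So $H$ is the kernel of the action on $\OO^H$.

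\smallskip\noindent
\textbf{(Step 3): surjectivity.} Let $\Ta\supset\Pa\Pa'$ be a tensor subcategory, and let $H$ be the kernel of the action of $G_J$ on $\OO_\Ta$. Then $\OO_\Ta\subset\OO^H$. By Proposition \ref{prop:stable}(i), it suffices to prove the opposite inclusion.

Let $R\subset\OO^H$ be an irreducible $G_J$-submodule with basis $f_1,\ldots,f_m$. Choose $n$ such that these functions involve only layers $-n\le k<n$. By Proposition \ref{prop:stable}(iii), $\OO_\Ta$ contains a copy of $R^*$ in layers $n\le k<n'$, for some $n'$. Let $g_1,\ldots,g_m$ be the dual basis. The function $\sum_sf_sg_s$ is invariant, so Theorem \ref{thm:action}(iii) gives
$$
\sum_sf_sg_s\in\K(\Pa')\subset\K(\Ta).
$$
Apply Lemma \ref{lem:split} to the datum $\DD\theta^{-n}$ and the words $\bi'=\bt^{2n}$, $\bi''=\bt^{n'-n}$. It gives $f_s\in\K(\Ta)$ for all $s$, that is, $R\subset\OO_\Ta$. Since $\OO^H$ is a sum of irreducible submodules, $\OO^H\subset\OO_\Ta$.
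\end{proof}

\begin{corollary}\label{cor:max}
Suppose that $J$ is nonempty and connected. Let $\Ta$ be a tensor subcategory which contains $\Pa\Pa'$ properly. Then there is a subgroup $Z$ of the center of $G_J$ such that $\Irr\Ta$ consists of all simple modules whose weight is trivial on $Z$. In particular $\Ta$ contains every simple module of weight $0$.
\end{corollary}

\begin{proof}
The proper closed normal subgroups of $G_J$ are central. Apply Step 1 above with $J_1=\emptyset$.
\end{proof}

\begin{example}
In Example \ref{ex:A2} we have $G_J=SL_2$. So exactly one tensor subcategory lies strictly between $\Pa\Pa'$ and $\Cat$. Its simple modules are those $M$ for which $(\alpha_2,\wt M)$ is even.
\end{example}

\begin{remark}\label{rem:open}
For $J_1\subset J_2$, the relative commutant $\Pa_{J_2}\cap\Pa'_{J_1}$ is a tensor subcategory. One can take products of mutually commuting subcategories of this form, restrict the weights to a subgroup of $Q$, and vary the complete duality datum. Theorem \ref{thm:galois} shows that nothing else lies above $\Pa\Pa'$. We do not know whether every tensor subcategory of $\Cat_\g^0$ arises in this way. Our arguments use the derivations attached to root modules in the subcategory, so they do not reach subcategories without root modules.
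\end{remark}

\begin{thebibliography}{99}

\bibitem{Bi} Y.~Bi, \emph{Towards monoidal categorifications of twisted products of flag varieties}, arXiv:2602.11559.

\bibitem{CGGLSS} R.~Casals, E.~Gorsky, M.~Gorsky, I.~Le, L.~Shen and J.~Simental, \emph{Cluster structures on braid varieties}, J. Amer. Math. Soc. \textbf{38} (2025).

\bibitem{FL} L.~Francone and B.~Leclerc, \emph{Cluster structures on schemes of bands}, preprint, 2025.

\bibitem{HL10} D.~Hernandez and B.~Leclerc, \emph{Cluster algebras and quantum affine algebras}, Duke Math. J. \textbf{154} (2010).

\bibitem{HL15} D.~Hernandez and B.~Leclerc, \emph{Quantum Grothendieck rings and derived Hall algebras}, J. Reine Angew. Math. \textbf{701} (2015).

\bibitem{Ito} K.~Ito, \emph{The classification of convex orders on affine root systems}, Comm. Algebra \textbf{29} (2001).

\bibitem{KKKO15} S.-J.~Kang, M.~Kashiwara, M.~Kim and S.-j.~Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. \textbf{151} (2015).

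\bibitem{KKOP20} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{Monoidal categorification and quantum affine algebras}, Compos. Math. \textbf{156} (2020).

\bibitem{KKOP21} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{Braid group action on the module category of quantum affine algebras}, Proc. Japan Acad. Ser. A \textbf{97} (2021).

\bibitem{KKOP22} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{Simply laced root systems arising from quantum affine algebras}, Compos. Math. \textbf{158} (2022).

\bibitem{PBW} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{PBW theory for quantum affine algebras}, J. Eur. Math. Soc. \textbf{26} (2024). Numbering refers to the arXiv version dated May 20, 2021.

\bibitem{KKOP24} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{Monoidal categorification and quantum affine algebras II}, Invent. Math. \textbf{236} (2024).

\bibitem{KKOP25} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{Monoidal categorification and quantum affine algebras III}, arXiv:2509.14552.

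\bibitem{OP} S.-j.~Oh and E.~Park, \emph{PBW theory for bosonic extensions of quantum groups}, arXiv:2401.04878.

\bibitem{Qin} F.~Qin, \emph{Analogs of the dual canonical bases for cluster algebras from Lie theory}, preprint, 2024.

\bibitem{Sp} T.~A.~Springer, \emph{Linear algebraic groups}, 2nd ed., Birkh\"auser, 1998.

\end{thebibliography}

\end{document}
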